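# The fundamental theorems of invariant theory for the quantum general linear supergroup: roots of unity and higher syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang described the invariants of $\mathrm U_q(\mathfrak{gl}_{m|n})$ in a quantum polynomial superalgebra over $\mathbb C(q)$. At roots of unity of small order his generators no longer suffice. For $\mathrm U_q(\mathfrak{gl}_{m|1})$ we give generators and defining relations over every commutative ring and for every invertible $q$. The generators are quantum minors divided by quantum factorials. The relations are the straightening relations and one new quadratic family, whose coefficients are $q$-Lah numbers. For even vectors and covectors we deduce a minimal generating set over every field.

For all $m,n$ and generic $q$, we give a basis of the algebra of invariants and determine all its higher syzygies. We also show that for $n=2$ no presentation can hold over every ground ring.

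## 1. Introduction

**1.1.** Let $V=V^{m|n}$ be the natural module of $\mathrm U_q(\mathfrak{gl}_{m|n})$ over $\mathcal K=\mathbb C(q)$. Put $U=V^{k|l}$ and $W=(V^{r|s})^*$. Zhang [Z] studies the subalgebra $\mathcal X$ of invariants in the braided tensor product
$$\mathcal P=S_q(U\otimes V)\otimes_{\mathfrak R}S_q(W\otimes V^*).$$
His first fundamental theorem (FFT) says that the contractions $X_{ab}$ generate $\mathcal X$. They define a surjection $\Psi:\widetilde{\mathcal M}=S_q(U\otimes W)\to\mathcal X$. His second fundamental theorem (SFT) says that $\ker\Psi$ is generated by the isotypic component of the rectangle $\lambda_c=((n+1)^{m+1})$.

**1.2.** These statements do not survive specialisation. Coulembier, Etingof, Kleshchev and Ostrik [CEKO] showed, at $q=1$, that contractions fail to generate in odd characteristic $p\le m+n$ when $mn\ne0$.

**Question 1.1.** What are the generators and relations of the algebra of invariants when $q$ and the ground ring are arbitrary?

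We answer this for $n=1$ and all $m\ge1$, $k,l,r,s$. Let $R$ be a commutative $\mathbb Z[q^{\pm1}]$-algebra. Section 2 defines a form $\mathcal P_R$ of $\mathcal P$ and its subalgebra $\mathcal X_R$ of invariants. The form uses divided powers of the variables whose two indices are both odd, so it is the obvious one when $l=s=0$. Let $D_{IJ}$ be an $N\times N$ quantum minor of $(X_{ab})$, divided by $[N-m]!$ if $N>m$.

**Theorem A.** *Let $n=1$ and $m\ge1$.*

1. *(FFT) The algebra $\mathcal X_R$ is generated by the $D_{IJ}$. Their standard products with at most one factor of size greater than $m$ form an $R$-basis.*
2. *(SFT) The quadratic relations (S) and (L) of Section 4 are defining relations.*
3. *Let $l=s=0$, let $R$ be a field, and let $e\le\infty$ be the least positive integer with $[e]=0$. If $e>m+1$, the $X_{ab}$ generate $\mathcal X_R$. If $e\le m+1$, the $X_{ab}$ and the $D_{IJ}$ of sizes $m+e,m+2e,\dots$ form a minimal generating set.*

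**1.3.** At generic $q$, a basis of $\mathcal X$ is given in [Z] only when $\Psi$ is injective, and only the first step of a resolution is described.

**Question 1.2.** What is a basis of $\mathcal X$ in general, and what are the relations among the relations?

Section 5 answers this for all $m,n,k,l,r,s$. Theorem 5.2 gives every term of the minimal free resolution of $\ker\Psi$, and Zhang's SFT is its zeroth term. We also correct the criterion in [Z] for injectivity of $\Psi$.

**1.4.** One would like Theorem A for every $n$. Proposition 6.1 shows that no such uniform statement exists: for $n=2$ and each $m\ge1$, the Hilbert series of the invariants depends on the field, even when $l=s=0$. We do not determine generators for $n\ge2$ at roots of unity.

**1.5.** The classical theory for $\mathfrak{gl}_{m|n}$ is due to Sergeev [S] and Berele–Regev [BR]. Quantum versions appear in [GLR, LZZ] for $n=0$, and in [H, Z] for all $n$ away from roots of unity. An operator version is given in [W].

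The closest earlier work to Theorem A is [CEKO]. It proposes enlarging the lattice spanned by permutations, and does so for $\mathrm{GL}(2|1)$ in degree $5$ using a divided antisymmetriser. Standard bitableaux entered characteristic-free invariant theory through [DRS, DP]. Their divided power super version is due to [GRS], and a quantum version to [HZ]. Arguing with leading monomials of minors is a familiar technique; see [St]. Theorem 5.2 is deduced by deformation from the commutative theorem of Raicu and Weyman [RW].

## 2. The quantum polynomial superalgebra and its integral form

Put $\mathcal Z=\mathbb Z[q^{\pm1}]$ and $[j]=(q^j-q^{-j})/(q-q^{-1})$, with factorials $[j]!$ and binomials ${j\brack i}$. A *unit* is an element $\pm q^j$, and $\doteq$ denotes equality up to a unit. An index $i$ of $V^{m|n}$ is even if $i\le m$ and odd otherwise. Parity is written $|\cdot|$.

### 2.1. The generic algebras

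We recall the setting of [Z, §§3, 4]. The braiding on a natural module is
$$\check R(v_i\otimes v_j)=\begin{cases}(-1)^{|i||j|}v_j\otimes v_i,&i<j,\\ q\,v_i\otimes v_i,&i=j\text{ even},\\ -q^{-1}v_i\otimes v_i,&i=j\text{ odd},\\ (-1)^{|i||j|}v_j\otimes v_i+(q-q^{-1})v_i\otimes v_j,&i>j.\end{cases}$$
On a dual module the inequalities are reversed. Thus the Hecke algebra $\mathcal H_d$, with generators $H_i$ and basis $H_w$, acts on the $d$-th tensor powers of $U,V,V^*,W$.

For two of these spaces $Y,Y'$, the degree $d$ part of $S_q(Y\otimes Y')$ is the quotient of $Y^{\otimes d}\otimes Y'^{\otimes d}$ by the relations
$$\langle H_ix,y\rangle=\langle x,H_iy\rangle.\tag{2.1}$$
Here $\langle x,y\rangle$ is the class of $x\otimes y$. The product is $\langle x,y\rangle\langle x',y'\rangle=(-1)^{|y||x'|}\langle x\otimes x',y\otimes y'\rangle$.

Write $\mathcal M=S_q(U\otimes V)$ and $\overline{\mathcal M}=S_q(W\otimes V^*)$, with generators $t_{ai}=\langle u_a,v_i\rangle$ and $\bar t_{bi}=\langle w_b,v_i^*\rangle$. Ordered monomials form a basis of $\mathcal P$. Odd generators square to zero. Any two generators commute up to a unit, apart from the following correction terms:
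$$\begin{aligned}t_{bj}t_{ai}&\doteq t_{ai}t_{bj} &&\bmod\ \mathcal Z\,t_{aj}t_{bi}\qquad(a<b,\ i<j),\text{ and likewise for }\bar t,\\ \bar t_{bi}t_{ai}&\doteq t_{ai}\bar t_{bi} &&\bmod\ \textstyle\sum_{j>i}\mathcal Z\,t_{aj}\bar t_{bj}.\end{aligned}\tag{2.2}$$

Let $\Omega=\sum v_i\otimes v_i^*$, and let $\Omega^d=\sum\omega\otimes\omega'$ be its $d$-th power in the braided tensor product of the tensor algebras of $V$ and $V^*$. With the Koszul signs,
$$\Psi\langle x,y\rangle=\sum\pm\langle x,\omega\rangle\otimes\langle y,\omega'\rangle,\qquad X_{ab}=\Psi\langle u_a,w_b\rangle.\tag{2.3}$$

Let $L_\lambda(Y)$ be the multiplicity space of the simple $\mathcal H_d$-module of type $\lambda$ in $Y^{\otimes d}$. Then $\widetilde{\mathcal M}=\bigoplus_\lambda\widetilde{\mathcal M}_\lambda$ with $\widetilde{\mathcal M}_\lambda\cong L_\lambda(U)\otimes L_\lambda(W)$. By [Z, Theorem 4.21 and Corollary 4.22],
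$$\operatorname{im}\Psi=\mathcal X,\qquad\ker\Psi=\bigoplus_{\lambda\supseteq\lambda_c}\widetilde{\mathcal M}_\lambda.\tag{2.4}$$

A tableau is *semistandard* if its rows and columns weakly increase, no even index repeats in a column, and no odd index repeats in a row. The dimension of $L_\lambda(Y)$ is the number of semistandard tableaux of shape $\lambda$ in the indices of $Y$ [BR; Z, §3]. In particular, $L_\lambda(U)\neq0$ exactly when $\lambda_{k+1}\le l$.

### 2.2. Quantum minors

The antisymmetrising idempotent of $\mathcal H_N$ is
$$\pi_N=\frac{q^{N(N-1)/2}}{[N]!}\sum_w(-q)^{-\ell(w)}H_w.$$
A *column* is a semistandard tableau $I=(i_1\le\dots\le i_N)$ with one column. Let $I!$ be the product of the quantum factorials of the multiplicities of its entries. Set
$$u_I=\frac{[N]!}{I!}\,\pi_N(u_{i_1}\otimes\dots\otimes u_{i_N}).$$
Summing first over the stabiliser shows that $u_I$ is a sum of the distinct rearrangements of this tensor, each with a unit coefficient. Hence the $u_I$ form a basis of the lattice
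$$\Lambda^N(U)=U_{\mathcal Z}^{\otimes N}\cap\pi_NU^{\otimes N}.$$
It also follows that, for $A+B=N$,
$$u_I=\sum(\text{unit})\,u_{I'}\otimes u_{I''},\tag{2.5}$$
summed over the splittings of the multiset $I$ into parts of sizes $A$ and $B$.

Define $v_K,v_K^*,w_J$ in the same way. The *minors* are
$$[I|J]=\frac{\langle u_I,w_J\rangle}{[N]!}\in\widetilde{\mathcal M},\qquad [I|K]=\frac{\langle u_I,v_K\rangle}{[N]!}\in\mathcal M,\qquad\overline{[J|K]}=\frac{\langle w_J,v^*_K\rangle}{[N]!}\in\overline{\mathcal M}.$$
A *standard bitableau* is a pair $(S,T)$ of semistandard tableaux of equal shape, in the indices of $U$ and $W$ respectively. If their columns are $S_j$ and $T_j$, put $[S|T]=[S_1|T_1][S_2|T_2]\cdots$.

### 2.3. The integral form

Let $\alpha\in\mathbb N^{m+n}$ satisfy $\alpha_i\le1$ whenever $|i|\ne|a|$. Define $t_a^{(\alpha)}$ to be $t_{a1}^{\alpha_1}t_{a2}^{\alpha_2}\cdots$, divided by $\prod_{i>m}[\alpha_i]!$ if $a$ is odd.

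A matrix $\mathbf a$ with such rows is *admissible*. It defines the monomial $t^{(\mathbf a)}=t_1^{(\mathbf a_1)}\cdots t_{k+l}^{(\mathbf a_{k+l})}$, whose *content* is the sum of the rows of $\mathbf a$. Define $\bar t^{(\mathbf b)}$ similarly. Content equals weight in $\mathcal M$, and minus weight in $\overline{\mathcal M}$. Let $\mathcal P_{\mathcal Z}=\mathcal M_{\mathcal Z}\otimes\overline{\mathcal M}_{\mathcal Z}$ be the $\mathcal Z$-span of the monomials $t^{(\mathbf a)}\bar t^{(\mathbf b)}$.

Write $E_i=E_{i,i+1}$ and $F_i=E_{i+1,i}$ for the Chevalley generators. Their divided powers are $E_i^{(j)},F_i^{(j)}$ for $j\geq1$, with only $j=1$ used when $i=m$. On a tensor product of homogeneous weight vectors, $E_i^{(j)}$ acts as $\sum_c(\text{unit})E_i^{(c)}\otimes E_i^{(j-c)}$, and likewise for $F_i^{(j)}$.

**Lemma 2.1.** *The lattice $\mathcal P_{\mathcal Z}$ is a subalgebra, stable under all $E_i^{(j)}$ and $F_i^{(j)}$.*

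*Proof.* Consider the module map $v\mapsto\langle u_a^{\otimes N},v\rangle$. For even $a$, it sends $V_{\mathcal Z}^{\otimes N}$ onto the span of the $t_a^{(\alpha)}$ of degree $N$. For odd $a$, after division by $[N]!$, it sends $v_K$ to $\pm t_a^{(\alpha)}$, where $\alpha$ is the content of $K$.

So, once the row degrees are fixed, $\mathcal P_{\mathcal Z}$ is the image of a tensor product of lattices $V_{\mathcal Z}^{\otimes N}$, $\Lambda^N(V)$ and their analogues for $V^*$. Divided powers and braidings have entries in $\mathcal Z$ on standard tensors and commute with the $\pi_N$. They therefore respect these tensor products. This proves stability.

Two monomials are multiplied in three steps. First, $\overline{\mathcal M}$ is braided past $\mathcal M$. Second, distinct rows are interchanged, which by (2.1) applies a braiding to the $V$-factors or an inverse braiding to the $V^*$-factors. Third, factors in the same row are multiplied, which produces units and quantum binomials. Each step is integral. ∎

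Put $\mathcal P_R=R\otimes\mathcal P_{\mathcal Z}$. Let $\mathcal X_R$ be the subalgebra of weight zero elements killed by all $E_i^{(j)}$ and $F_i^{(j)}$. These are the invariants of Lusztig's form, and $\mathcal X_{\mathcal K}=\mathcal X$.

### 2.4. A monomial order

Let $\nu^a(\mathbf a)$ be the sum of the first $a$ rows of $\mathbf a$. Order contents lexicographically. Then order the *exponents* $(\mathbf a,\mathbf b)$ lexicographically by
$$\big(\nu^{k+l}(\mathbf a),\dots,\nu^1(\mathbf a),\ \nu^{r+s}(\mathbf b),\dots,\nu^1(\mathbf b)\big).$$
This total order is compatible with addition. Every correction term in (2.2) is smaller than the main term, which gives the following lemma.

**Lemma 2.2.** *A product of monomials involves only exponents less than or equal to the sum of their exponents. If this sum is admissible, and no variable with two odd indices occurs in two factors, then it occurs with a unit coefficient.* ∎

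## 3. The FFT of invariant theory for $\mathrm U_q(\mathfrak{gl}_{m|1})$

In this section $m\ge1$. Lemmas 3.1 and 3.2 hold for all $n\ge1$.

### 3.1. Expansion of minors

**Lemma 3.1.** *The minor $[I|K]$ lies in $\mathcal M_{\mathcal Z}$. Its leading coefficient is a unit, and its leading monomial pairs the entries of $I$ with those of $K$ in order. The same holds for $\overline{[J|K]}$. Moreover,*
$$\Psi[I|J]=\sum_K(\text{unit})\,K!\,[I|K]\otimes\overline{[J|K]},\tag{3.1}$$
*where $K$ runs over the columns for $V$ of the same length $N$.*

*Proof.* We have $[I|K]=\langle u_{i_1}\otimes\dots\otimes u_{i_N},v_K\rangle/I!$. Split $v_K$ by (2.5) according to the multiplicities in $I$. By the proof of Lemma 2.1, we get one monomial, with unit coefficient, for each way of distributing $K$ among the rows. Distributing in order maximises every $\nu^a$.

By naturality of the braiding, $\Omega^N$ is obtained from the nested coevaluation
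$$\Omega_N=\sum\pm v_{i_1}\otimes\dots\otimes v_{i_N}\otimes v^*_{i_N}\otimes\dots\otimes v^*_{i_1}$$
by applying a braid to $V^{\otimes N}$. A braid acts on $u_I$ by a unit. In (2.3) we may therefore replace $\Omega^N$, up to a unit, by
$$(\pi_N\otimes\pi_N)\Omega_N=(\pi_N\otimes1)\Omega_N=\sum_Kc_K\,v_K\otimes v_K^*.$$
Comparing coefficients of one standard tensor in the second factor gives $c_K\doteq K!/[N]!$. This proves (3.1). ∎

### 3.2. Primitive vectors

Let $\Bbbk$ be a field over $\mathcal Z$. A weight vector of $\mathcal M_\Bbbk$ is *primitive* if it is killed by all $E_i^{(j)}$. In $\overline{\mathcal M}_\Bbbk$ we use the $F_i^{(j)}$ instead.

We need a standard rank one fact. If $f\in\mathcal M_\Bbbk$ is primitive of weight $\nu$, $i\ne m$ and $j\geq0$, then
$$F_i^{(j)}f\ne0\ \Longrightarrow\ j\le\nu_i-\nu_{i+1}.\tag{3.2}$$
Indeed, Lusztig's symmetry [L, §5.2] and its inverse are integral combinations of products of divided powers. So the $\mathfrak{sl}_2$-weights of the submodule spanned by the $F_i^{(j)}f$ are symmetric about zero.

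**Lemma 3.2.** *Let $f\neq0$ be primitive in $\mathcal M_\Bbbk$ or $\overline{\mathcal M}_\Bbbk$, with leading exponent $\mathbf a$. Put $\nu^a=\nu^a(\mathbf a)$ and $\nu^0=0$. For each row $a$:*

1. *$\nu^a_i\ge\nu^a_{i+1}$ for $i\ne m$;*
2. *if $a$ is even, then $\nu^{a-1}_i\ge\nu^a_{i+1}$ for $i<m$;*
3. *if $\mathbf a_{a,m+1}>0$, then $\nu_m^{a-1}>0$ when $a$ is even, and $\nu_m^a>0$ when $a$ is odd.*

*Proof.* We treat $\mathcal M_\Bbbk$. For $\overline{\mathcal M}_\Bbbk$, interchange $E$ and $F$. We may assume that $f$ is homogeneous in each row. Put $\rho_i=\epsilon_i-\epsilon_{i+1}$.

Let $a$ be the last row. Write $f=\sum_\beta f_\beta\,t_a^{(\beta)}$, with $f_\beta$ in the earlier rows. Then $\alpha=\mathbf a_a$ is the least $\beta$ with $f_\beta\ne0$.

By minimality, the coefficient of $t_a^{(\alpha)}$ in $E_i^{(j)}f$ is a unit times $E_i^{(j)}f_\alpha$. Hence $f_\alpha$ is primitive. Its leading exponent consists of the earlier rows of $\mathbf a$. By induction it suffices to prove the assertions for the last row.

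Assertion (1) is (3.2) with $j=0$.

For (2), the operator $F_i^{(\alpha_i)}$ changes every index $i$ in $t_a^{(\alpha)}$ to $i+1$, with unit coefficient. Only the terms $\beta=\alpha-c\rho_i$ with $c\ge0$ can contribute to the coefficient of $t_a^{(\alpha-\alpha_i\rho_i)}$ in $F_i^{(\alpha_i)}f$. By minimality this coefficient is a unit times $f_\alpha$. Now (3.2) gives $\alpha_i\le\nu^a_i-\nu^a_{i+1}$, which is (2).

Suppose that (3) fails. Then $\alpha_{m+1}>0$ and $\nu_m^{a-1}=0$, and also $\alpha_m=0$ if $a$ is odd. In either parity,
$$E_mt_a^{(\alpha)}\doteq t_a^{(\alpha+\rho_m)}.$$
For even $a$, this holds because the index $m+1$ occurs once. For odd $a$, identify $t_a^{(\alpha)}$ with $v_K$. Each tensor in $E_mv_K$ contains $m$ exactly once, so it arises from exactly one tensor in $v_K$.

Next, $f_{\alpha+\rho_m}=0$, since its content would have $m$-th entry $-1$. So the coefficient of $t_a^{(\alpha+\rho_m)}$ in $E_mf$ is a unit times $f_\alpha$. This contradicts $E_mf=0$. ∎

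### 3.3. Proof of the FFT

From here to the end of Section 4, let $n=1$. Put $\gamma_N=[N-m]!$ for $N\ge m$, and $\gamma_N=1$ otherwise. Define the *divided minors* and their standard products by
$$D_{IJ}=\Psi[I|J]/\gamma_N,\qquad D_{ST}=D_{S_1T_1}D_{S_2T_2}\cdots.$$
A shape $\lambda$ is a *hook* if $\lambda_{m+1}\le1$.

For a tableau $S$, let $\mathbf a(S)_{ai}$ count the entries $a$ in row $i$, where all rows below the $m$-th count as row $m+1$. This matrix is the sum of the matrices of the columns of $S$. A semistandard tableau of hook shape is determined by its matrix, and that matrix is admissible.

**Theorem 3.3** (FFT). *For every $R$, the $D_{ST}$ with $(S,T)$ standard of hook shape form an $R$-basis of $\mathcal X_R$. The leading exponent of $D_{ST}$ is $(\mathbf a(S),\mathbf a(T))$, with unit coefficient.*

*Proof.* A column $K$ of length $N$ for $V$ has at least $N-m$ entries equal to $m+1$. So $\gamma_N$ divides $K!$, and (3.1) gives $D_{IJ}\in\mathcal X_{\mathcal Z}$.

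The column $K$ of largest content consists of the first $N$ terms of $1,\dots,m,m+1,m+1,\dots$, and it has $K!=\gamma_N$. By Lemma 3.1, $D_{IJ}$ has leading exponent $(\mathbf a(I),\mathbf a(J))$ with unit coefficient. A hook has at most one column longer than $m$. Lemma 2.2 now gives the second assertion, and hence linear independence.

Let $0\ne f\in\mathcal X_\Bbbk$ have leading exponent $(\mathbf a,\mathbf b)$. Both matrices have the same content $\nu$. Let $f_\nu$ be the part of $f$ with content $\nu$ in both factors.

Since $\nu$ is maximal, the component of $E_i^{(j)}f$ with contents $(\nu+j\rho_i,\nu)$ comes only from $f_\nu$. So $E_i^{(j)}\otimes1$ kills $f_\nu$. Similarly $1\otimes F_i^{(j)}$ kills $f_\nu$. Thus the coefficient of $\bar t^{(\mathbf b)}$ in $f$ is primitive with leading exponent $\mathbf a$. The coefficient of $t^{(\mathbf a)}$ is primitive with leading exponent $\mathbf b$.

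By Lemma 3.2(1),(3), each $\lambda^a=(\nu_1^a,\dots,\nu_m^a,1^{\nu^a_{m+1}})$ is a partition. For even $a$, parts (2),(3) and admissibility show that $\lambda^a/\lambda^{a-1}$ is a horizontal strip. For odd $a$, it is a vertical strip by admissibility. Hence $\mathbf a=\mathbf a(S)$ for a semistandard $S$ of hook shape. Likewise $\mathbf b=\mathbf a(T)$. The shapes agree because both are determined by $\nu$.

Finally, write the weight zero part of $\mathcal P_{\mathcal Z}$ as $\mathcal D\oplus\mathcal N$. Here $\mathcal D$ is spanned by the $D_{ST}$, and $\mathcal N$ by the monomials that are not their leading monomials. In a fixed degree, the operators $E_i^{(j)},F_i^{(j)}$ restricted to $\mathcal N$ form a finite matrix over $\mathcal Z$. We have shown that this matrix is injective over every field. Its maximal minors therefore generate the unit ideal, so it is injective over every $R$. Thus $\mathcal X_R=R\otimes\mathcal D$. ∎

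## 4. The SFT of invariant theory for $\mathrm U_q(\mathfrak{gl}_{m|1})$

### 4.1. Straightening relations

Let $I,J$ have length $A$, and let $I',J'$ have length $B$. In $\widetilde{\mathcal M}$ there is the straightening law
$$[I|J][I'|J']=\sum c_{ST}[S|T],\qquad c_{ST}\in\mathcal Z.\tag{4.1}$$
The sum is over standard bitableaux with at most two columns, the first of length $A'\ge\max(A,B)$.

To see this, apply Theorem 3.3 with $m$ replaced by an integer at least $A+B$. In degree $A+B$ no division then occurs, and $\Psi$ is injective by (2.4). By Lemma 2.2, the shapes that occur are lexicographically at most $(2^{\min(A,B)},1^{|A-B|})$.

The coefficients in (4.1) do not depend on $V$. Returning to our $m$, we obtain, when $\min(A,B)\le m$,
$$D_{IJ}D_{I'J'}=\sum c_{ST}\,\frac{\gamma_{A'}}{\gamma_{\max(A,B)}}\,D_{ST}.\tag{S}$$
All coefficients lie in $\mathcal Z$, and all shapes are hooks.

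### 4.2. Products of two large minors

Put $\pi_{A,B}=\pi_A\otimes\pi_B$. For $U$ and for $W$, define
$$\sigma_j={A+j\brack j}\pi_{A+j,B-j}:\ \Lambda^A\otimes\Lambda^B\longrightarrow\Lambda^{A+j}\otimes\Lambda^{B-j}.$$
This map is integral, because it equals $q^{Aj}\sum_w(-q)^{-\ell(w)}H_w$, summed over the $(A,j)$-shuffles. Define a bilinear map by
$$D_{A,B}(u_I\otimes u_{I'},\,w_J\otimes w_{J'})=(-1)^{|u_{I'}||w_J|}D_{IJ}D_{I'J'},$$
where the empty minor is $1$. Equivalently,
$$D_{A,B}(x,y)=\frac{\Psi\langle x,y\rangle}{[A]!\,[B]!\,\gamma_A\gamma_B}.\tag{4.2}$$

By Young's rule, $\pi_{A,B}$ has rank one on the simple $\mathcal H_{A+B}$-module with column lengths $(A+c,B-c)$ for $\max(0,B-A)\le c\le B$. It vanishes on all other simple modules.

**Lemma 4.1.** *On the image of $\pi_{A,B}$ in the module with columns $(A+c,B-c)$, the element $\pi_{A,B}\pi_{A+j,B-j}$ acts by*
$${c\brack j}{A-B+c+j\brack j}\Big/\left({B\brack j}{A+j\brack j}\right).$$

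*Proof.* In $(V^{0|2})^{\otimes(A+B)}$, the vector $\xi_{A,B}=v_1^{\otimes A}\otimes v_2^{\otimes B}$ generates a copy of $\mathcal H_{A+B}\pi_{A,B}$. Let $E,F$ be the generators of the commuting quantum $\mathfrak{sl}_2$.

The vectors $E^{(j)}\xi_{A,B}$ and $\pi_{A,B}\xi_{A+j,B-j}$ are both nonzero multiples of $v_1^{\otimes A}\otimes v_K$, where $K$ has content $(j,B-j)$. Similarly, $F^{(j)}\xi_{A+j,B-j}$ is proportional to $\pi_{A+j,B-j}\xi_{A,B}$. Hence, for a scalar $\kappa$,
$$F^{(j)}E^{(j)}\xi_{A,B}=\kappa\,\pi_{A,B}\pi_{A+j,B-j}\xi_{A,B}.$$
By Schur–Weyl duality, the $c$-th isotypic component has highest $\mathfrak{sl}_2$-weight $A-B+2c$. On its weight $A-B$ subspace, $F^{(j)}E^{(j)}$ acts by ${c\brack j}{A-B+c+j\brack j}$. For $c=B$ both idempotents act as $1$, which determines $\kappa$. ∎

**Proposition 4.2.** *Let $A=m+g$ and $B=m+h$ with $g,h\ge1$. For $x\in\Lambda^A(U)\otimes\Lambda^B(U)$ and $y\in\Lambda^A(W)\otimes\Lambda^B(W)$,*
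$$D_{A,B}(x,y)=\sum_{j=h}^{B}(-1)^{j-h}\,\frac{[j]!}{[h]!}{j-1\brack h-1}\,D_{A+j,B-j}(\sigma_jx,\sigma_jy).\tag{L}$$

At $q=1$ the coefficients are, up to sign, the Lah numbers.

*Proof.* We may work over $\mathcal K$ and assume that $x$ has Hecke type with columns $(A+c,B-c)$. If $c<h$, this shape contains $\lambda_c=(2^{m+1})$, so every term vanishes by (2.4).

Let $c=h+v$ with $v\ge0$. For $j\ge h$ we have $\gamma_{B-j}=1$. Then (2.1), (4.2) and Lemma 4.1 give
$$D_{A+j,B-j}(\sigma_jx,\sigma_jy)=\frac{[g]!\,[h]!}{[g+j]!}{c\brack j}{g+v+j\brack j}D_{A,B}(x,y).$$
Put $j=h+i$ and $p(z)=\prod_{b=1}^v[g+h+b-z]$. The right side of (L) becomes $D_{A,B}(x,y)$ times
$$\frac{[g]!\,[h+v]!}{[h-1]!\,[g+v]!}\ \sum_{i=0}^v\frac{(-1)^ip(-i)}{[i]!\,[v-i]!\,[h+i]}.\tag{4.3}$$
We have the partial fraction identity
$$\frac{p(z)}{[z][z+1]\cdots[z+v]}=\sum_{i=0}^v\frac{(-1)^ip(-i)}{[i]!\,[v-i]!\,[z+i]}.$$
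Indeed, after multiplication by $q^{vz}[z]\cdots[z+v]$, both sides are polynomials of degree at most $v$ in $q^{2z}$, and they agree at $z=0,-1,\dots,-v$. Setting $z=h$ shows that (4.3) equals $1$. ∎

### 4.3. The second fundamental theorem

**Theorem 4.3** (SFT). *For every $R$, the algebra $\mathcal X_R$ is the associative $R$-algebra with generators $D_{IJ}$ and defining relations (S) and (L).*

*Proof.* By Theorem 3.3, it suffices to rewrite each word $D_{I_1J_1}\cdots D_{I_pJ_p}$ as a combination of standard words of hook shape, using only (S) and (L). Let $N_i$ be the size of the $i$-th factor. Fix the total size, so that there are finitely many words. Compare them by the following data, in this order of priority:

- the number $-\sum N_i^2$;
- the exponent $(\sum\mathbf a(I_i),\sum\mathbf a(J_i))$;
- the sequence $(-N_1,I_1,J_1,-N_2,I_2,J_2,\dots)$, ordered lexicographically.

If a word is not standard of hook shape, then neither is some adjacent pair $D_{IJ}D_{I'J'}$ in it. Let this pair have sizes $A,B$. We show that rewriting it gives smaller words.

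If $A,B>m$, apply (L). Each resulting pair has second size at most $m$, so the first datum decreases.

Otherwise apply (S). The first datum decreases for the terms with $A'>\max(A,B)$. For the remaining terms the second datum does not increase, by Lemma 2.2 and because the $D_{ST}$ have distinct leading exponents.

Suppose that the first two data are unchanged. If $A<B$, the longer factor now comes first, so the third datum decreases. If $A\ge B$, equality of exponents means that $S$ and $T$ are obtained by sorting the rows of the arrays $(I,I')$ and $(J,J')$. Hence $S_1\le I$ and $T_1\le J$ entrywise. They are not both equalities, since the pair was not standard. Again the third datum decreases. ∎

### 4.4. Minimal generators

*Proof of Theorem A(3).* Let $l=s=0$ and let $R$ be a field. We compute $Q=\mathcal X_+/\mathcal X_+^2$, where $\mathcal X_+$ is the positive degree part of $\mathcal X_R$. By Theorem 4.3, $Q$ is the span of the symbols $D_{IJ}$ modulo the linear parts of (S) and (L).

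Let $D_{IJ}$ have size $N\ge2$. Since $I!=1$, formula (2.5) for $w_J$ expands $[I|J]$ integrally in products of minors of sizes $N-1$ and $1$. Thus $(\gamma_N/\gamma_{N-1})D_{IJ}=0$ in $Q$. So $D_{IJ}$ can be nonzero in $Q$ only if $N-m$ is a positive multiple of $e$. Assume that it is.

If $e>m+1$, then $N\ge2m+2$. Apply (L) with $B=m+1$, choosing $x$ and $y$ by cutting $I$ and $J$ in two. Then $\sigma_Bx=u_I$ and $\sigma_By=w_J$. The linear part is $\pm[m+1]!\,D_{IJ}$, so $D_{IJ}=0$ in $Q$.

If $e\le m+1$, we claim that all linear parts of size $N$ vanish. Those of (S) are divisible by $[N-m]=0$. The coefficient of the linear part of (L) is, up to sign,
$$[h+1]\cdots[h+m]{m+h-1\brack m}=[h]\cdots[h+m-1]{m+h\brack m}.$$
One of $h,\dots,h+m$ is divisible by $e$, and $m\geq1$, so this is zero. Hence the $D_{IJ}$ of size $N$ are independent in $Q$. The $X_{ab}$ are independent too, because there are no relations of size one. ∎

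## 5. A basis and the higher syzygies for $\mathrm U_q(\mathfrak{gl}_{m|n})$

In this section $m,n,k,l,r,s$ are arbitrary, and the ground field is $\mathcal K$.

**Proposition 5.1.** *The elements $\Psi[S|T]$, with $(S,T)$ standard of shape $\lambda$ and $\lambda_{m+1}\le n$, form a basis of $\mathcal X$.*

*Proof.* As in §4.1, the standard $[S|T]$ of all shapes form a basis of $\widetilde{\mathcal M}$. By Young's rule, those of shape $\lambda$ lie in $\bigoplus_{\mu\trianglelefteq\lambda}\widetilde{\mathcal M}_\mu$. Their number is $\dim\widetilde{\mathcal M}_\lambda$. So their matrix with respect to the isotypic decomposition is block triangular, with invertible diagonal blocks. It remains invertible when the rows and columns with $\lambda\supseteq\lambda_c$ are deleted. Now use (2.4). ∎

Put $\delta=\min(m,n)$. For $j\ge0$, let $\alpha,\beta$ be partitions with at most $\delta+1+j$ parts. Form $\lambda_j(\alpha,\beta)$ from the rectangle with $m+1+j$ rows and $n+1+j$ columns by attaching $\alpha$ on the right and the transpose $\beta'$ below. Let $\binom{a}{b}_w$ be the ordinary Gaussian polynomial, with constant term $1$.

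**Theorem 5.2.** *In terms of classes of $\mathrm U_q(\mathfrak{gl}_{k|l})\otimes\mathrm U_q(\mathfrak{gl}_{r|s})$-modules,*
$$\sum_i\big[\operatorname{Tor}_i^{\widetilde{\mathcal M}}(\ker\Psi,\mathcal K)\big]w^i=\sum_{j\ge0}w^{j^2+2j}\binom{j+\delta}{j}_{w^2}\sum_{\alpha,\beta}w^{|\alpha|+|\beta|}\big[L_{\lambda_j(\alpha,\beta)}(U)\otimes L_{\lambda_j(\beta,\alpha)}(W)\big].$$

*Proof.* The main theorem of [RW] is this formula in the commutative case. There $U,W$ are ordinary complex vector spaces, the $L_\lambda$ are Schur functors, and the ideal is $\bigoplus_{\lambda\supseteq\lambda_c}L_\lambda(U)\otimes L_\lambda(W)\subset S(U\otimes W)$. We show that the multiplicities persist for generic $q$.

Over the local ring $\mathcal O=\mathbb C[q]_{(q-1)}$, the algebra $\mathcal H_d$ is a product of matrix algebras. Let $z_d$ be the sum of its central primitive idempotents of type $\lambda\supseteq\lambda_c$. Put
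$$\mathsf B_i=\bigoplus_{\substack{d_0+\dots+d_i=d\\ d_0,\dots,d_i>0}}\mathcal H_d\,z_{d_0}\otimes_{\mathcal H_{d_0}\otimes\dots\otimes\mathcal H_{d_i}}\mathcal H_d.$$
The branching rule gives $z_{d_0}=z_{d_0}z_{d_0+d_1}$, so merging adjacent parts defines maps $\mathsf B_i\to\mathsf B_{i-1}$. Their alternating sum makes $\mathsf B$ a complex of bimodules that are finite and free over $\mathcal O$.

Over $\mathcal K$, the complex $U^{\otimes d}\otimes_{\mathcal H_d}\mathsf B\otimes_{\mathcal H_d}W^{\otimes d}$ is, by (2.1) and (2.4), the degree $d$ part of the reduced bar complex $\ker\Psi\otimes\widetilde{\mathcal M}_+^{\otimes\bullet}$. It therefore computes the required Tor groups.

Multiply $\mathsf B$ on the two sides by primitive idempotents of types $\lambda$ and $\mu$. This gives a complex $\mathsf B^{\lambda\mu}$ of finite free $\mathcal O$-modules. Its homology over $\mathcal K$ gives the multiplicities of $L_\lambda(U)\otimes L_\mu(W)$. Its homology at $q=1$ gives the commutative multiplicities, for spaces of dimension at least $d$.

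A partition $\lambda=\lambda_j(\alpha,\beta)$ determines $j$, as the largest integer for which it contains the box $(m+1+j,n+1+j)$. It then determines $\alpha$ and $\beta$. By [RW], the homology of $\mathsf B^{\lambda\mu}$ at $q=1$ therefore lies in degrees of a single parity.

Over $\mathcal O$, this complex is homotopy equivalent to a minimal free complex, whose ranks are the dimensions of that homology. By parity, the minimal complex has zero differential. So the homology over $\mathcal K$ has the same dimensions. ∎

**Remark 5.3.** The term $i=0$ is $L_{\lambda_c}(U)\otimes L_{\lambda_c}(W)$. Hence $\Psi$ is injective exactly when
$$(k\le m\text{ and }l\le n)\quad\text{or}\quad(r\le m\text{ and }s\le n).$$
The condition stated in [Z, Theorem 5.15(2)] is $m\ge\min(k,r)$ and $n\ge\min(l,s)$. It is necessary but not sufficient, as $(k|l)=(m+1|0)$ and $(r|s)=(0|n+1)$ show. We have not used that statement.

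## 6. Examples

### 6.1. Explicit generators of the generic kernel

Let $n=1$, $m\ge1$ and $A=B=m+1$. The proof of Proposition 4.2 shows that
$$\sum_{j=0}^{m+1}\frac{(-1)^j}{[j+1]}\,\frac{\langle\sigma_jx,\sigma_jy\rangle}{[m+1+j]!\,[m+1-j]!}$$
is the $\lambda_c$-component of $\langle x,y\rangle/[m+1]!^2$. These quadratic expressions in minors span $\widetilde{\mathcal M}_{\lambda_c}$, and so generate $\ker\Psi$. This answers [Z, Remark 5.16] for $n=1$.

### 6.2. The supergroup $\mathrm{GL}(2|1)$ in characteristic 3

For $q=1$ and $l=s=0$, the additional minimal generators have sizes $5,8,11,\dots$. In multilinear terms the first is $\frac16\sum_{w\in S_5}\operatorname{sgn}(w)w$. Up to a scalar invertible in characteristic $3$, this is the invariant of [CEKO, Theorem E].

### 6.3. The case $n=2$

**Proposition 6.1.** *Let $m\ge1$, $n=2$, $k=m+1$, $r=2m+2$ and $l=s=0$. Consider the invariants of degree $2$ in each row of $\mathcal M$ and degree $1$ in each row of $\overline{\mathcal M}$. Their dimension over $\Bbbk=\mathbb F_2$, with $q=1$, is larger than over $\mathcal K$.*

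*Proof.* By Proposition 5.1, the generic dimension is the number of standard bitableaux with these degrees. Every shape that occurs, other than $(2^{m+1})$, has at most one box below row $m$. For those shapes, Lemmas 2.2 and 3.1 show that the $\Psi[S|T]$ have distinct leading monomials over $\Bbbk$, none involving the index $m+2$.

Write $f_\lambda$ for the number of standard Young tableaux of shape $\lambda$. It suffices to find more than $f_{(2^{m+1})}$ invariants with distinct leading monomials of content $\nu=(2^m\,|\,1,1)$.

At $q=1$ over $\mathbb Q$, the component of type $(2^{m+1})$ in $\mathcal M$ has character $y_1y_2\prod_{i\le m,\,j\le2}(x_i+y_j)$, by the factorisation formula of [BR]. Intersect it with $\mathcal M_{\mathbb Z}$ and reduce modulo $2$. This gives a submodule $Z\subset\mathcal M_\Bbbk$ with the same character, of dimension $4^m$.

Since $k=m+1$, Lemma 3.2(2),(3) allows the index $m+1$ only in the last row of the leading monomial of a primitive vector. By Lemma 3.2(1), both odd coordinates of its weight are then at most $1$. The only such weight of $Z$ is $\nu$. So every nonzero submodule of $Z$ contains the line $Z_\nu=\Bbbk z$. Dually, $Z^*$ is generated by a vector $\zeta$ of weight $-\nu$.

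Let $\bar v\in\overline{\mathcal M}_\Bbbk$ be primitive of content $\nu$. The vector $(\zeta,\bar v)\in Z^*\oplus\overline{\mathcal M}_\Bbbk$ is killed by all $F_i^{(j)}$. By the argument for (3.2), it is also killed by the $E_i^{(j)}$ with $i\ne m$. By the PBW theorem for the Kostant form [BK, §3], the module it generates is spanned by its images under ordered square-free products of the $2m$ odd positive root vectors. This module has dimension at most $4^m$ and projects onto $Z^*$. It is therefore the graph of a homomorphism $Z^*\to\overline{\mathcal M}_\Bbbk$, which gives an invariant with top component $z\otimes\bar v$.

Now let $J,J'$ be the columns of a standard Young tableau of shape $(2^m,1,1)$, and take
$$\bar v=\overline{[J\,|\,1,\dots,m+2]}\ \overline{[J'\,|\,1,\dots,m]}.$$
Both factors are primitive modulo $2$. Indeed, the only divided power $F_i^{(j)}$ that acts nontrivially on $v^*_{(1,\dots,m+2)}$ or $v^*_{(1,\dots,m)}$ is $F_{m+1}$, and
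$$F_{m+1}v^*_{(1,\dots,m+2)}=\pm2\,v^*_{(1,\dots,m,m+1,m+1)}.$$
The leading monomial of $\bar v$ records the row of each entry of the tableau, so these monomials are distinct. Finally, the hook length formula gives
$$f_{(2^m,1,1)}/f_{(2^{m+1})}=\frac{3(m+1)}{m+3}>1.\qquad∎$$

Take $m=1$ and reverse all parities. The example then concerns $\mathfrak{gl}_{2|1}$ with odd $U,W$ and no divided powers of variables. So the divided powers in §2.3 cannot be omitted from Theorem A.

## References

[BK] J. Brundan, J. Kujawa, A new proof of the Mullineux conjecture, *J. Algebraic Combin.* 18 (2003).

[BR] A. Berele, A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, *Adv. Math.* 64 (1987).

[CEKO] K. Coulembier, P. Etingof, A. Kleshchev, V. Ostrik, Super invariant theory in positive characteristic, arXiv:2211.11933.

[DP] C. De Concini, C. Procesi, A characteristic free approach to invariant theory, *Adv. Math.* 21 (1976).

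[DRS] P. Doubilet, G.-C. Rota, J. Stein, On the foundations of combinatorial theory IX, *Stud. Appl. Math.* 53 (1974).

[GLR] K. R. Goodearl, T. H. Lenagan, L. Rigal, The first fundamental theorem of coinvariant theory for the quantum general linear group, arXiv:math/9910035.

[GRS] F. Grosshans, G.-C. Rota, J. Stein, *Invariant Theory and Superalgebras*, CBMS 69, AMS, 1987.

[H] Phung Ho Hai, Realizations of quantum hom-spaces, invariant theory and quantum determinantal ideals, arXiv:math/0005090.

[HZ] R. Q. Huang, J. J. Zhang, Standard basis theorem for quantum linear groups, *Adv. Math.* 102 (1993).

[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[LZZ] G. I. Lehrer, H. Zhang, R. B. Zhang, A quantum analogue of the first fundamental theorem of invariant theory, arXiv:0908.1425.

[RW] C. Raicu, J. Weyman, The syzygies of some thickenings of determinantal varieties, *Proc. Amer. Math. Soc.* 145 (2017).

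[S] A. Sergeev, An analog of the classical invariant theory for Lie superalgebras I, II, *Michigan Math. J.* 49 (2001).

[St] B. Sturmfels, *Algorithms in Invariant Theory*, Springer, 1993.

[W] Q. Wang, A double centralizer theorem in quantized Weyl superalgebras and a first fundamental theorem for quantum general linear supergroups, arXiv:2611.40651.

[Z] Y. Zhang, The first and second fundamental theorems of invariant theory for the quantum general linear supergroup, arXiv:1703.01848.
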